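\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frako}{\mathfrak{o}}
\newcommand{\frakp}{\mathfrak{p}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
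\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Sen's theorem and overconvergence in equal characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Galois representation over $\FF_q[[z]]$ in characteristic $p$ is overconvergent if and only if its ramification modulo $z^n$ grows at most linearly in $n$. For representations arising from local shtukas or Anderson motives, we determine this growth up to a bounded error. For Drinfeld modules with good reduction, we obtain the full analogue of Sen's ramification theorem.
\end{abstract}

\maketitle

Two general theorems apply to every representation $\rho$ of the Galois group $G$ of a $p$-adic field on a finite free $\ZZ_p$-module. The first, conjectured by Serre and proved by Sen \cite{sen}, compares the ramification subgroups $G^u$ with the congruence subgroups $I(n)$ of the image of inertia: if $e$ is the absolute ramification index, there is a constant $c$ such that
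\[
\rho(G^{en+c}) \subseteq I(n) \subseteq \rho(G^{en-c}) \qquad (n \geq 1).
\]
Sen later recovered the Lie algebra of the image of inertia from a single operator \cite{sen2}. The second theorem, due to Cherbonnier--Colmez \cite{cc}, asserts that the $(\varphi,\Gamma)$-module of $\rho$ is overconvergent.

In the arithmetic of function fields, one replaces the $p$-adic field by $k((t))$ and $\ZZ_p$ by $\FF_q[[z]]$, and both theorems become false. The ramification of $\rho$ modulo $z^n$ can grow arbitrarily fast. The usual construction of the Sen operator is unavailable, because all Tate twists of the completed algebraic closure are isomorphic. Overconvergence also fails, which led Hartl to propose the overconvergent $\varphi$-modules as the correct substitute for $p$-adic Galois representations (see \cite[\S\S 1.5, 5.2]{hartl}). This leaves two questions. Which Galois representations are overconvergent? And does Sen's theorem hold for the representations that come from geometry, such as Tate modules of Drinfeld modules?

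For curves in characteristic $p$ and \emph{$p$-adic} coefficients, growth conditions on $F$-isocrystals have been matched with ramification by Tsuzuki \cite{tsuzuki} and Kramer-Miller \cite{km1}. The latter also proved a form of Sen's theorem in that setting \cite{km2}, where the breaks grow exponentially. For $z$-adic coefficients, the closest results concern the $\frakp^n$-torsion fields of a Drinfeld module. Taguchi \cite{taguchi} and Gardeyn \cite{gardeyn} gave upper bounds for the different which are linear in $n$, and Chen--Lee \cite{chen-lee} made these more explicit. At finite places not above $\frakp$, the action of inertia has been analyzed by Mornev \cite{mornev} and Mornev--Pink \cite{mornev-pink}; see also Asayama--Huang \cite{ah} for computations in rank 2. To our knowledge, neither of the two questions has been answered.

The purpose of this paper is to answer both. Write $u_n$ for the largest ramification break and $\delta_n$ for the valuation of the different of the extension cut out by $\rho$ modulo $z^n$.
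\begin{itemize}
\item
A representation is overconvergent if and only if $\delta_n = O(n)$. This holds over $k((t))$ and on smooth affine varieties of any dimension, with a parallel statement for any superadditive rate of growth (Theorem~\ref{T:overconvergence}). Consequently, the $L$-function of $\rho$ is meromorphic whenever $\delta_n$ grows subexponentially.
\item
If Frobenius acts by a matrix over $\Frac k[[t,z]]$, as it does for all local shtukas and Anderson motives of generic characteristic, then $u_n$ and $\delta_n$ both equal $\sigma n + O(1)$ for an explicit rational number $\sigma$ (Theorems~\ref{T:slope} and~\ref{T:one leg}). For a Drinfeld module of any rank over a global field, separable over the coefficient field, the root discriminant of the $\frakp^n$-torsion field is therefore $\frakp^n$ up to a bounded factor (Corollary~\ref{C:motives}).
\item
When the Hodge--Pink weights are 0 and 1, there is a Sen operator after all. Its rational span describes the deep ramification subgroups to any prescribed precision (Theorem~\ref{T:Sen operator}).
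\item
Under the same separability hypothesis, both of Sen's inclusions hold for Drinfeld modules with good reduction (Theorem~\ref{T:Drinfeld}).
\end{itemize}
The second of Sen's inclusions can fail even for weights 0 and 1 (Example~\ref{exa:failure}). For Drinfeld modules with bad reduction, we prove the first inclusion and its sharpness, but for the second we give only a criterion (Corollary~\ref{C:criterion}).

To prove overconvergence, we first work over the perfect closure, where overconvergence is automatic (compare \cite[Theorem~8.5.3]{kedlaya-liu}) by a trace argument going back to Tate \cite{tate}. We then descend by iterating a module splitting of Frobenius, a technique used by Kedlaya in \cite[\S\S 5, 7]{kedlaya}. The additional point is that on a finite \'etale cover, the norm of this splitting is controlled by the different. The remaining results come from locating the poles of the iterative connection attached to a Frobenius module (for which see \cite{matzat}). Here we measure ramification by the radius of the disc over which a cover splits, as in \cite{abbes-saito}.

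\begin{notation}
Throughout, $k$ is a perfect field of characteristic $p$ containing $\FF_q$. Put $\frako = \FF_q[[z]]$ and $F = \FF_q((z))$. For an $\FF_q$-algebra $R$, let $\varphi$ be the endomorphism of $R[[z]]$ which is the $q$-th power map on $R$ and fixes $z$. We write $a_i$ for the coefficient of $z^i$ in $a$. The valuation of a matrix is the minimum of the valuations of its entries. The letter $C$ denotes a positive constant which may change from one occurrence to the next, but does not depend on any running index.
\end{notation}

\section{Growth conditions on $\varphi$-modules}

We begin by setting up the local and global situations in parallel.

\begin{hypothesis} \label{H:base}
Let $R$ be a domain with fraction field $K$, and $\calV$ a finite set of normalized discrete valuations of $K$, of one of the following types.
\begin{itemize}
\item
\emph{Local case:} $R = K = k((t))$, and $\calV$ consists of the $t$-adic valuation $v$. Put $d_R = 1$.
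\item
\emph{Global case:} $X = \Spec R$ is smooth and connected of dimension $d_R > 0$ over $k$, and $\calV$ corresponds to the boundary divisors of a normal projective compactification $\overline{X}$.
\end{itemize}
Let $\rho$ be a continuous representation of $G = \pi_1(\Spec R)$ on $T = \frako^d$, and put $V = T[z^{-1}]$.
\end{hypothesis}

\begin{defn}
Let $R_n$ be the Galois cover of $R$ cut out by $T/z^nT$, with group $\Gamma_n$ and fraction field $K_n$. Let $R_\infty$ and $K_\infty$ be the unions of these. Let $\delta_n$ be the largest valuation of the different of $K_n/K$ at a valuation $w$ extending some $v \in \calV$. Extensions are always normalized by $w|_K = v$.

In the local case, let $G^u$ be the ramification subgroups in the upper numbering, with $G^u$ equal to the inertia group for $u \leq 0$. For $L/K$ finite Galois, put
\[
u(L/K) = \inf\{u > 0: G^u \text{ fixes } L\},
\]
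and write $u_n = u(K_n/K)$.
\end{defn}

\begin{defn}
For $a$ in an algebraic closure $\overline{K}$ of $K$, let $\deg a$ be the maximum of $0$ and the numbers $-w(a)$, where $w$ runs over the extensions to $\overline{K}$ of the elements of $\calV$. This function is Galois invariant and satisfies
\[
\deg(a+b) \leq \max\{\deg a, \deg b\}, \quad \deg(ab) \leq \deg a + \deg b, \quad \deg(a^q) = q \deg a.
\]
The degree of a matrix is the maximum of the degrees of its entries.

A \emph{growth function} is a function $f: \ZZ_{\geq 0} \to [0,\infty)$ with $f(0) = 0$, $f(1) > 0$, and $f(i+j) \geq f(i) + f(j)$. For a subring $R'$ of $\overline{K}$ containing $\FF_q$, put
\[
R'[[z]]^f = \{ a \in R'[[z]]: \deg a_i = O(f(i)) \text{ as } i \to \infty \}.
\]
This is a $\varphi$-stable subring. For fixed $C$, the series with $\deg a_i \leq Cf(i)$ for all $i$ form a $z$-adically closed subring. By the geometric series, a square matrix over $R'[[z]]^f$ is therefore invertible as soon as its constant term is.
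\end{defn}

\begin{remark} \label{R:degree}
In the global case, embed $X$ as a closed subvariety of an affine space, and let $\deg' a$ be the least degree of a polynomial representing $a \in R$. Clearly $\deg a \leq C \deg' a$. We also have $\deg' a \leq C(1 + \deg a)$, so that $R[[z]]^f$ does not depend on $\overline{X}$.

To see this, let $Y$ be the normalization of the projective closure of $X$, with divisor at infinity $H$. If $w$ is the valuation of a component of $H$, choose a nonzero function $b$ near the center of $w$ on $\overline{X}$ which is regular and vanishes on the boundary. Then $b^{\deg a} a$ is regular there, so $w(a) \geq -w(b)\deg a$. Hence $a \in H^0(Y, \calO(jH))$ for some $j \leq C \deg a$. Finally, $\bigoplus_{j \geq 0} H^0(Y, \calO(jH))$ is finite over the homogeneous coordinate ring of the projective closure, so $\deg' a \leq j + C$.
\end{remark}

\begin{defn}
A \emph{$\varphi$-module} over $R[[z]]$ or $R[[z]]^f$ is a finite projective module $M$ equipped with an isomorphism $\varphi^* M \to M$. Put
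\[
D(T) = \{x \in R_\infty[[z]]^d: \rho(g) g(x) = x \text{ for all } g \in G\}.
\]
By the correspondence of Katz \cite[Proposition~4.1.1]{katz} (see \cite{tw} for these coefficients), $D$ is an equivalence from representations to $\varphi$-modules over $R[[z]]$, and $D(T)/z^n \otimes_R R_n \cong (R_n[z]/z^n)^d$. We say that $T$ is \emph{$f$-convergent} if $D(T)$ is the base extension of a $\varphi$-module over $R[[z]]^f$. For $f(i) = i$, we say that $T$ is \emph{overconvergent}.
\end{defn}

\begin{lemma} \label{L:solutions}
Let $f$ be a growth function or zero. Let $x$ and $A$ be matrices over $\overline{K}[[z]]$ with $\varphi(x) = Ax$ or $\varphi(x) = xA$. If $\deg A_i \leq b + f(i)$ for all $i$, then $\deg x_i \leq b + f(i)/q$ for all $i$.
\end{lemma}
\begin{proof}
We have $q \deg x_i \leq b + f(i-j) + \deg x_j$ for some $j \leq i$. If $j = i$, then $\deg x_i \leq b$. Otherwise, induction gives $q \deg x_i \leq 2b + f(i)$.
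\end{proof}

\begin{cor} \label{C:fully faithful}
Base extension of $\varphi$-modules from $R[[z]]^f$ to $R[[z]]$ is fully faithful.
\end{cor}
\begin{proof}
Using internal Homs, it suffices to show that a $\varphi$-invariant element $x$ of $M \otimes R[[z]]$ belongs to $M$. Write $M$ as a summand of a free module. Then $\varphi(x) = Ax$, where $A$ represents the inverse isomorphism $M \to \varphi^* M$, so Lemma~\ref{L:solutions} applies.
\end{proof}

\section{Taylor series and ramification}

We next express ramification in terms of radii of convergence. Throughout this section, fix $v \in \calV$, with valuation ring $\calO_v$.

\begin{defn}
In the local case, let $\iota: \calO_v \to \calO_v[[h]]$ be the substitution $t \mapsto t+h$. In the global case, $\overline{X}$ is smooth at the center of $v$. Choose \'etale coordinates $t_1,\dots,t_{d_R}$ there, write $h = (h_1,\dots,h_{d_R})$, and let $\iota: \calO_v \to \calO_v[[h]]$ be the $k$-algebra homomorphism which lifts the identity and takes $t_i$ to $t_i + h_i$.

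In either case, $\iota$ extends uniquely to a homomorphism $K^{\sep} \to K^{\sep}[[h]]$ lifting the identity. By uniqueness, it commutes with the Galois action. Write
\[
\iota(a) = \sum_\mu \partial^{[\mu]}(a) h^\mu.
\]
For $a \in K$ we have $v(\partial^{[\mu]} a) \geq v(a) - |\mu|$, as one sees by considering $\iota(a)/a$ when $a$ is a unit or a uniformizer.

Let $w$ extend $v$, and let $c > 1$. We say that $a$ is \emph{$c$-analytic} if $w(\partial^{[\mu]} a) + c|\mu| \to \infty$. The $c$-analytic elements form a $K$-algebra.
\end{defn}

\begin{lemma} \label{L:derivatives}
Let $L/K$ be a finite separable extension generated by $c$-analytic elements. Then $w(\partial^{[\mu]} a) \geq w(a) - c|\mu|$ for all $a \in L$, and the different of $L/K$ at $w$ has valuation at most $c\, d_R$.
\end{lemma}
\begin{proof}
Every element of $L$ is $c$-analytic, so $N(a) = \min_\mu \{w(\partial^{[\mu]} a) + c|\mu|\}$ is a valuation on $L$ by Gauss's lemma. Applying the inequality $N \leq w$ to $a$ and $a^{-1}$ gives $N = w$, which is the first claim.

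Let $y_1,\dots,y_{d_R}$ be \'etale coordinates at $w$ (in the local case, a uniformizer). The different is generated by the Jacobian determinant of the $t_i$ with respect to the $y_j$ \cite[\S 10]{kunz}. Its inverse is $\det(\partial y_j/\partial t_i)$, which has valuation at least $-c\, d_R$.
\end{proof}

The following is a form of a standard description of the largest break.

\begin{lemma} \label{L:radius}
In the local case, let $a \in K^{\sep}$ and let $L$ be the Galois closure of $K(a)$. For $c > 1$, the element $a$ is $c$-analytic if and only if $c > u(L/K) + 1$.
\end{lemma}
\begin{proof}
Since $\iota$ is Galois equivariant, $a$ is $c$-analytic if and only if every element of $L$ is. After an unramified extension of $K$, we may assume that $L/K$ is totally ramified, and also that $L \neq K$. Put $u = u(L/K)$.

Write $L = k((y))$ and $t = P(y)$, and put $\Phi(Y) = P(y+Y) - P(y)$. Then $\iota(y) = y + \eta(h)$, where $\eta$ is the compositional inverse of $\Phi$. By Weierstrass preparation, $\Phi$ is a unit of $\calO_L[[Y]]$ times $\prod_{g} (Y - (gy - y))$, where $g$ runs over $\Gal(L/K)$. Put $r = \max_{g \neq 1} v(gy - y)$. By \cite[IV, \S 3, Lemma~3]{serre},
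\[
u + 1 = \sum_g \min\{r, v(gy-y)\} = r + v(\Phi'(0)).
\]
On the disc $v(Y) > r$ the linear term of $\Phi$ dominates, so $\eta$ converges for $v(h) > u+1$. Thus $y$ is $c$-analytic for $c > u+1$.

Suppose conversely that all elements of $L$ are $c$-analytic for some $c \leq u+1$. By Lemma~\ref{L:derivatives}, $\eta$ maps the disc $v(h) \geq u+1$ into the open unit disc, so the identity $\Phi(\eta(h)) = h$ holds at its points. Since $v(\eta'(0)) = r - u - 1$, the image of this disc contains the disc $v(Y) \geq r$. It therefore contains a nonzero root $\eta(h_0)$ of $\Phi$. But then $h_0 = \Phi(\eta(h_0)) = 0$, a contradiction.
\end{proof}

\begin{defn} \label{D:Taylor matrix}
A basis of $D(T) \otimes K[[z]]$ forms the columns of a matrix $B \in \GL_d(K_\infty[[z]])$ with
\[
g(B) = \rho(g)^{-1} B, \qquad \varphi(B) = BA
\]
for some $A \in \GL_d(K[[z]])$. We call $A$ a \emph{Frobenius matrix} for $T$. The entries of $B_0,\dots,B_{n-1}$ generate $K_n$ over $K$.

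Let $\iota$ fix $z$, and put $\varphi(h) = h^q$. The matrix
\[
U = B^{-1} \iota(B) = \sum_\mu U_\mu h^\mu
\]
is Galois invariant, so each $U_\mu$ has entries in $K[[z]]$; also $U_0 = 1$. Write $U_{\mu,i}$ for the coefficient of $z^i$ in $U_\mu$. Since $\varphi$ commutes with $\iota$, we have $U = A \varphi(U) \iota(A^{-1})$, that is,
\begin{equation} \label{eq:recursion}
U_\mu = \sum_{q\nu + \kappa = \mu} A\, \varphi(U_\nu)\, \partial^{[\kappa]}(A^{-1}).
\end{equation}
In the local case, Lemma~\ref{L:radius} applied to the entries of $B_0,\dots,B_{n-1}$ gives
\begin{equation} \label{eq:break}
u_n + 1 = \max\Big\{1,\ \limsup_{m \to \infty} \max_{i < n} \frac{-v(U_{m,i})}{m} \Big\}.
\end{equation}
\end{defn}

\begin{lemma} \label{L:estimate}
Let $S$ be a subring of $K[[z]]$ which is stable under $\varphi$ and the $\partial^{[\mu]}$, with $A \in \GL_d(S)$. Let $w: S \to (-\infty,\infty]$ satisfy
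\begin{gather*}
w(a+b) \geq \min\{w(a), w(b)\}, \qquad w(ab) \geq w(a) + w(b), \\
w(\varphi(a)) \geq q w(a), \qquad w(\partial^{[\mu]} a) \geq w(a) - |\mu|.
\end{gather*}
If $D \geq 0$ and $w(A^{\pm 1}) \geq -D$, then $w(U_\mu) \geq 2D - (4D+1)|\mu|$ for all $\mu \neq 0$.
\end{lemma}
\begin{proof}
In \eqref{eq:recursion}, the term with $\nu = 0$ has $w \geq -2D - |\mu|$. By induction, each other term has $w \geq -2D + 2qD - (4D+1)q|\nu| - |\kappa|$. Both bounds suffice.
\end{proof}

\section{Descent from the perfect closure}

We now characterize the $f$-convergent representations.

\begin{lemma} \label{L:splitting}
There is a $G$-equivariant $R_\infty$-linear retraction $\lambda: R_\infty^{\perf} \to R_\infty$ such that
\[
\deg \lambda(y) \leq \deg y + \delta_n + C \qquad (n \geq 1,\ y \in R_n^{\perf}).
\]
\end{lemma}
\begin{proof}
The $R$-algebra $R^{1/q}$ is finite and faithfully flat, so there is an $R$-linear retraction $\psi: R^{1/q} \to R$. Extend it $K$-linearly to $K^{1/q}$. For $v \in \calV$, the ring $\calO_v^{1/q}$ is finite over $\calO_v$. Hence there is a constant $C_0 \geq 0$ with $v(\psi(a)) \geq v(a) - C_0$ for all $a \in K^{1/q}$ and all $v \in \calV$.

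The retraction $\varphi^{-j} \psi \varphi^j: R^{1/q^{j+1}} \to R^{1/q^j}$ then lowers valuations by at most $C_0/q^j$. Composing these maps gives a $K$-linear retraction $\lambda_0: K^{\perf} \to K$ which carries $R^{\perf}$ to $R$ and lowers each $v \in \calV$ by at most $2C_0$. Since $R_n$ is \'etale over $R$, we have $R_n^{\perf} = R_n \otimes_R R^{\perf}$, and we may put $\lambda = 1 \otimes \lambda_0$.

Fix $v \in \calV$. Let $(e_l)$ be an $\calO_v$-basis of the integral closure of $\calO_v$ in $K_n$, and let $(e_l^*)$ be the dual basis for the trace pairing. The $e_l^*$ lie in the inverse different, so $w(e_l^*) \geq -\delta_n$ for all $w$ above $v$. With $\Tr = \sum_{g \in \Gamma_n} g$, we have $y = \sum_l e_l^* \Tr(e_l y)$ and $v(\Tr(e_l y)) \geq -\deg y$. Hence
\[
w(\lambda(y)) = w\Big( \sum_l e_l^* \lambda_0(\Tr(e_l y)) \Big) \geq -\delta_n - \deg y - 2C_0. \qedhere
\]
\end{proof}

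\begin{prop} \label{P:lift}
Every element of $D(T)/zD(T)$ lifts to some $x \in D(T)$ with $\deg x_i \leq \delta_{i+1} + C$ for all $i$.
\end{prop}
\begin{proof}
Since $R_n/R$ is finite \'etale, some element of $R_n$ has trace 1. Its $q^j$-th root also has trace 1. Taking $j$ large gives $\alpha_n \in R_n^{\perf}$ with $\sum_{g \in \Gamma_n} g(\alpha_n) = 1$ and $\deg \alpha_n \leq 2^{-n}$.

Let $y^{(1)} \in R_1^d$ be the given element. Suppose that $y^{(n)} \in (R_n^{\perf}[z]/z^n)^d$ is fixed by all of the operators $\rho(g) g$. Represent it by a vector of polynomials of degree less than $n$ in $z$, and put
\[
y^{(n+1)} = \sum_{g \in \Gamma_{n+1}} \rho(g)\, g(\alpha_{n+1} y^{(n)}) \bmod z^{n+1}.
\]
This is again fixed, and it reduces to $y^{(n)}$. Because the coefficients of $\rho(g)$ lie in $\FF_q$, the maximum of $\deg$ over the coefficients increases by at most $2^{-n-1}$. In the limit we obtain a fixed vector $y$ with $y_i \in (R_{i+1}^{\perf})^d$ and $\deg y_i \leq \deg y^{(1)} + 1$. Now take $x = \sum_i \lambda(y_i) z^i$.
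\end{proof}

\begin{theorem} \label{T:overconvergence}
Let $f$ be a growth function. Then $T$ is $f$-convergent if and only if $\delta_{n+1} = O(f(n))$. In particular, the category of overconvergent $\varphi$-modules is equivalent to the category of representations with $\delta_n = O(n)$.
\end{theorem}
\begin{proof}
Suppose that $T$ is $f$-convergent. As $K[[z]]^f$ is a local ring, $T$ has a Frobenius matrix $A \in \GL_d(K[[z]]^f)$. Fix $v \in \calV$ and $n$. Apply Lemma~\ref{L:estimate} with $S = K[[z]]$, with $w(a) = \min_{i \leq n} v(a_i)$, and with $D = C(1+f(n))$. Since $\iota(B) = BU$, the entries of $B_0,\dots,B_n$ are $(4D+2)$-analytic for every extension of $v$. By Lemma~\ref{L:derivatives}, $\delta_{n+1} \leq (4D+2) d_R$.

Suppose conversely that $\delta_{n+1} = O(f(n))$. Identify $D(T)/z$ with the image of an idempotent $N \times N$ matrix $\Pi$ over $R$. The isomorphism $D(T)/z \otimes_R R_1 \cong R_1^d$ and its inverse are given by matrices $B_0, B_0'$ over $R_1$ with $B_0 B_0' = 1$ and $B_0' B_0 = \Pi$. Lift the columns of $B_0$ using Proposition~\ref{P:lift}, then multiply on the right by $\Pi$. This yields a $d \times N$ matrix $B$ over $R_\infty[[z]]^f$ lifting $B_0$, with $B\Pi = B$ and $g(B) = \rho(g)^{-1} B$.

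The matrix $B' = B_0'(BB_0')^{-1}$ also has entries in $R_\infty[[z]]^f$. It satisfies $BB' = 1$ and $B'B = \Pi$, and so
\[
g(B') = B'B\, g(B') = B' \rho(g)\, g(BB') = B'\rho(g).
\]
Consequently $A = B'\varphi(B)$ and $A' = \varphi(B')B$ have entries in $R[[z]]^f$, and they satisfy $AA' = \Pi$ and $A'A = \varphi(\Pi)$. Thus $x \mapsto A\varphi(x)$ makes the image of $\Pi$ into a $\varphi$-module over $R[[z]]^f$. Multiplication by $B$ identifies its base extension with $D(T)$, the inverse being multiplication by $B'$.

The last assertion now follows from Corollary~\ref{C:fully faithful}.
\end{proof}

\begin{cor}
Overconvergence depends only on $V$, and passes to subquotients of $V$. On a curve, it can be checked on the completions at the boundary points.
\end{cor}
\begin{proof}
If $T'$ is a stable lattice in a subquotient of $V$, then for some $j$ and all $n$, the field cut out by $T'/z^n$ lies in $K_{n+j}$. The different is compatible with completion.
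\end{proof}

\begin{cor}
In the global case with $k = \FF_q$, suppose that $\delta_n = O(q^{n/c})$ for some $c > 0$. Then, with $\Frob_x$ the geometric Frobenius at a closed point $x$,
\[
L(\rho, s) = \prod_{x} \det(1 - s^{\deg x} \rho(\Frob_x))^{-1} \in \frako[[s]]
\]
is meromorphic on the disc $|s| < |z|^{-c}$. If $\log(1 + \delta_n) = o(n)$, it is meromorphic everywhere.
\end{cor}
\begin{proof}
We use the following theorem of Taguchi--Wan \cite{tw}. Let $X$ be a closed subvariety of an affine space over $\FF_q$, and let $A = \sum_i A_i z^i$ be a square matrix in which $A_i$ has polynomial entries of degree $O(q^{i/c})$. Let $A_x$ be the value of $A \varphi(A) \cdots \varphi^{\deg x - 1}(A)$ at $x$. Then $\prod_{x} \det(1 - s^{\deg x} A_x)^{-1}$ is meromorphic for $|s| < |z|^{-c}$.

By Remark~\ref{R:degree}, this applies to the matrix $A = B'\varphi(B)$ constructed above for $f(i) = q^{i/c} - 1$. Here $A_x$ is the value of $B' \varphi^{\deg x}(B)$, or equivalently of $B' \rho(\Frob_x) B$, at a point over $x$. Since $BB' = 1$, the two Euler products agree.
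\end{proof}

\section{Meromorphic $\varphi$-modules}

For the remainder of the paper, $K = k((t))$. We show that when the Frobenius matrix is meromorphic, the ramification grows exactly linearly.

\begin{defn}
Let $\Lambda = k[[t,z]][t^{-1}]$ be the ring of bounded analytic functions on the disc $v(z) > 0$ over $K$; it is a principal ideal domain. Let $S \subset K[[z]]$ be its localization at $(z)$. An element $a \in S$ has finitely many poles in this disc, all lying in $\overline{K}^\times$, and the poles of $\varphi(a)$ are their $q$-th powers. If $P \in K[z]$ and $Pa \in \Lambda$, then $P^{m+1} \partial^{[m]} a \in \Lambda$. In particular, $\partial^{[m]}$ creates no new poles.

For $s > 0$, the Gauss valuation $w_s(a) = \min_i \{v(a_i) + is\}$ on $\Lambda$ extends multiplicatively to $S$. We have
\[
w_{qs}(\varphi(a)) = q w_s(a), \qquad w_s(\partial^{[m]} a) \geq w_s(a) - m, \qquad \inf_{s > 0} w_s(a) > -\infty.
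\]
The second assertion passes from $\Lambda$ to $S$ by expanding $\iota(P)^{-1}$ as a geometric series, and the third holds because $w_s(P) \leq v(P_0)$. If $a \in S$ has no pole of valuation greater than $s$, then
\begin{equation} \label{eq:Cauchy}
v(a_i) + is \geq w_s(a) \qquad (i \geq 0).
\end{equation}
To see this, write the denominator of $a$ as a product of factors $1 - z/\alpha$ with $v(\alpha) \leq s$.

We say that $T$ is \emph{meromorphic} if it has a Frobenius matrix $A \in \GL_d(S)$. The \emph{legs} of $A$ are the poles of $A$ and of $A^{-1}$.
\end{defn}

\begin{hypothesis}
For the rest of this section, fix a Frobenius matrix $A \in \GL_d(S)$ for $T$. Let $r$ be the largest valuation of a leg, or 0 if there is none. Choose $P \in K[z]$ whose roots are the legs and for which $PA^{\pm 1}$ have entries in $\Lambda$. Choose $D \geq 0$ with $w_s(A^{\pm 1}) \geq -D$ for all $s$, and put $c_0 = 4D+1$.

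By \eqref{eq:recursion}, the $U_m$ have entries in $S$. By Lemma~\ref{L:estimate} applied to $\inf_s w_s$,
\begin{equation} \label{eq:Gauss bound}
w_s(U_m) \geq -c_0 m \qquad (s > 0,\ m \geq 0).
\end{equation}
\end{hypothesis}

\begin{lemma} \label{L:poles}
The following statements hold.
\begin{enumerate}
\item[(a)]
Put $Q_m = \prod_{i \geq 0} \varphi^i(P)^{3 \lfloor m/q^i \rfloor}$. Then $Q_m U_m$ has entries in $\Lambda$. In particular, every pole of $U_m$ has the form $\zeta^{q^i}$, where $\zeta$ is a leg and $q^i \leq m$.
\item[(b)]
If $\alpha$ is a pole of some $U_m$, then the least such $m$, denoted $m(\alpha)$, is a power of $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, the term of \eqref{eq:recursion} indexed by $(\nu,\kappa)$ has denominator dividing $P^{\kappa+2} \varphi(Q_\nu)$. This divides $Q_m$ when $m \geq 1$, which proves (a).

The identity $\partial^{[a]} \partial^{[m-a]} = \binom{m}{a} \partial^{[m]}$ extends from $K$ to $K^{\sep}$ by uniqueness of \'etale lifts. Applying it to $B$ gives
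\[
\binom{m}{a} U_m = \sum_{j=0}^a U_j\, \partial^{[a-j]}(U_{m-a}).
\]
If $m$ is not a power of $p$, there is some $a$ with $0 < a < m$ for which $\binom{m}{a}$ is prime to $p$. This proves (b).
\end{proof}

\begin{defn}
Let $\sigma$ be the supremum of $v(\alpha)/m(\alpha)$ over the poles $\alpha$ of the $U_m$ with $v(\alpha) > r$, or 0 if there is no such pole. By Lemma~\ref{L:poles}, each of these ratios has the form $v(\zeta)/p^j$, where $\zeta$ is a leg and $j \geq 0$. Thus if $\sigma > 0$, the supremum is attained and $\sigma$ has this form.
\end{defn}

\begin{theorem} \label{T:slope}
We have $u_n = \sigma n + O(1)$ and $\delta_n = \sigma n + O(1)$.
\end{theorem}
\begin{proof}
By definition, $U_m$ has no pole of valuation greater than $\max\{r, \sigma m\}$. By \eqref{eq:Cauchy} and \eqref{eq:Gauss bound}, we have $-v(U_{m,i}) \leq c_0 m + i(\sigma m + r + 1)$. Hence $u_n \leq \sigma n + c_0$ by \eqref{eq:break}.

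For the lower bound, we may assume $\sigma > 0$. Choose $\alpha$ attaining the supremum, and put $m_0 = m(\alpha)$, so that $\sigma m_0 > r$. We first show that this pole persists, with controlled size, in $U_m$ for all $m = q^j m_0$.

For a matrix $Y$ over $S$ with no pole of valuation greater than $s$, put
\[
\omega_s(Y) = \liminf_{i \to \infty} (v(Y_i) + is).
\]
This is finite if and only if $Y$ has a pole of valuation $s$. We have $\omega_{qs}(\varphi(Y)) = q\omega_s(Y)$. If $Y'$ has no pole of valuation at least $s$, then $\omega_s(Y + Y') = \omega_s(Y)$, and both $\omega_s(YY')$ and $\omega_s(Y'Y)$ are at least $\omega_s(Y) + w_s(Y')$.

Let $m \geq m_0$ and $s = \sigma m$. For $\nu < m$, the poles of $U_\nu$ have valuation less than $s$. By \eqref{eq:recursion}, the difference $U_{qm} - A\varphi(U_m)A^{-1}$ therefore has no pole of valuation at least $qs$. Conjugating by $A$, we obtain
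\[
\omega_{qs}(U_{qm}) \leq q\,\omega_s(U_m) + 2D.
\]
Since $\omega_{\sigma m_0}(U_{m_0})$ is finite, there is a constant $c_1$ such that
\begin{equation} \label{eq:principal part}
\omega_{\sigma m}(U_m) < c_1 m \qquad (m = m_0, qm_0, q^2 m_0, \dots).
\end{equation}

We next show that the pole is already visible modulo $z^n$, uniformly in $m$. Fix $m$ as in \eqref{eq:principal part} and put $s = \sigma m$. Let $H \in K[z]$ be the factor of $Q_m$ consisting of the roots of valuation $s$, normalized by $H_0 = 1$. A root $\zeta$ of $P$ contributes to $H$ through at most one $\varphi^i(P)$, and for this $i$ we have $m/q^i = v(\zeta)/\sigma$. Hence $H$ has at most $N = \lceil 3r/\sigma \rceil \deg_z P$ roots, counted with multiplicity.

The number $s$ and the valuations of all poles lie in a fixed finite union of cosets of $q^{\ZZ}$ in $\mathbb{R}_{>0}$. So there is some $\theta \in (0,1)$, independent of $m$, such that $HU_m$ has no pole of valuation greater than $\theta s$. As $w_{\theta s}(H) \geq -Ns$, we deduce from \eqref{eq:Cauchy} and \eqref{eq:Gauss bound} that
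\[
v((HU_m)_i) + is \geq \big( (1-\theta)\sigma i - N\sigma - c_0 \big) m.
\]
The right side is at least $c_1 m$ for $i \geq n_0$, where $n_0 \geq N$ is independent of $m$.

Now let $n \geq n_0$, and suppose that $v(U_{m,i}) + is \geq c_1 m$ for all $i$ with $n - N \leq i < n$. Since $v(H_l) + ls \geq 0$ for all $l$, the recurrence
\[
U_{m,i} = (HU_m)_i - \sum_{l=1}^N H_l U_{m,i-l}
\]
propagates this inequality to all $i \geq n$, contrary to \eqref{eq:principal part}. Hence $-v(U_{m,i}) > (\sigma(n-N) - c_1)m$ for some $i < n$. This holds for infinitely many $m$, so \eqref{eq:break} gives $u_n \geq \sigma n - C$.

It remains to treat the different. By \cite[IV, \S\S 1, 3]{serre},
\[
\delta_n = \int_{-1}^\infty \Big( 1 - \frac{1}{\# \Gamma_n^u} \Big) du, \qquad \text{so} \qquad u_n + 1 - \delta_n = \int_{-1}^{u_n} \frac{du}{\# \Gamma_n^u}.
\]
The gaps in the sequence $0 \leq u_1 \leq u_2 \leq \cdots$ are less than some constant $b$, and each positive $u_j$ with $j \leq n$ is a break of $\Gamma_n$. Therefore $\#\Gamma_n^u \geq 2^{\lfloor (u_n - u)/b \rfloor}$ for $0 \leq u \leq u_n$, and the last integral is bounded.
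\end{proof}

\begin{defn}
Suppose that $\zeta \in K^\times$ has positive valuation and that $A$ has no leg other than possibly $\zeta$. The \emph{weights} of $A$ are the integers $b_1 \leq \cdots \leq b_d$ for which the $(z-\zeta)^{b_i}$ are the elementary divisors of $A$ over the discrete valuation ring $\Lambda_{(z-\zeta)}$.
\end{defn}

\begin{theorem} \label{T:one leg}
In this situation, $\sigma = 0$ if and only if all weights vanish. Otherwise, let $a$ be maximal such that $\zeta \in K^{p^a}$, and let $\beta$ be maximal such that $p^\beta$ divides all of the weights. Then $\sigma = v(\zeta)/p^j$ for some $j$ with $0 \leq j \leq a + \beta$. In particular, $\sigma = v(\zeta)$ if $\zeta \notin K^p$ and some weight is prime to $p$.
\end{theorem}
\begin{proof}
If all weights vanish, there are no legs and $\sigma = 0$. Assume that they do not all vanish.

For $i \geq 1$, the matrices $A^{\pm 1}$ are regular at $\zeta^{q^i}$. Since $U = A\varphi(U)\iota(A^{-1})$, the matrix $U \bmod h^m$ is regular there if and only if $\varphi(U) \bmod h^m$ is. So if $\zeta$ is a pole of some $U_m$, then $m(\zeta^{q^i}) = q^i m(\zeta)$ for all $i$, and $\sigma = v(\zeta)/m(\zeta)$. It thus suffices to show that $\zeta$ is a pole of $U_m$ for some $m \leq p^{a+\beta}$.

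Suppose not, and put $\Lambda' = \Lambda_{(z-\zeta)}[h]/(h^{p^{a+\beta}+1})$. Then $U$ defines an element of $\GL_d(\Lambda')$. So does $\varphi(U)$, by Lemma~\ref{L:poles}(a). Since $\iota(A) = U^{-1} A \varphi(U)$, the $l \times l$ minors of $A$ and of $\iota(A)$ generate the same $\Lambda'$-module. These modules are generated by $(z-\zeta)^b$ and $(z - \iota(\zeta))^b$, where $b = b_1 + \cdots + b_l$. Hence
\[
\Big( 1 - \frac{\iota(\zeta) - \zeta}{z - \zeta} \Big)^b \in \Lambda'.
\]
Choose $l$ so that $b$ has $p$-adic valuation $\beta$. As $\iota(\zeta) - \zeta$ has order exactly $p^a$ in $h$, the coefficient of $h^{p^{a+\beta}}$ is a nonzero multiple of $(z-\zeta)^{-p^\beta}$ by an element of $K$. This is a contradiction.
\end{proof}

\section{The Sen operator}

We now refine Theorem~\ref{T:slope} by identifying the directions in which the ramification subgroups approach the identity.

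\begin{hypothesis} \label{H:minuscule}
Throughout this section, fix $\zeta \in K^\times$ with $e = v(\zeta) > 0$. Suppose that $T$ has a Frobenius matrix $A$ such that $A$ and $(z-\zeta)A^{-1}$ have entries in $\Lambda$. Thus all weights are 0 or 1, and $u_n \leq en + C$ by Theorem~\ref{T:slope}. Write $\partial = \partial^{[1]}$. Let $\CC$ be the completion of $\overline{K}$, viewed as an $F$-algebra via $z \mapsto \zeta$. A subscript $\CC$ denotes base extension from $F$ to $\CC$.
\end{hypothesis}

\begin{defn} \label{D:Sen operator}
Lemma~\ref{L:solutions}, applied to $\varphi(B) = BA$ and $\varphi(B^{-1}) = A^{-1}B^{-1}$, gives the first two of the estimates
\begin{equation} \label{eq:period bounds}
v(B_i) \geq -C, \qquad v((B^{-1})_i) \geq -C - ie/q, \qquad v(\partial B_i) \geq -C - ie.
\end{equation}
The third follows from $\partial B = -B(\partial A)A^{-1}$. Put
\[
\Xi = (\partial B)B^{-1}, \qquad W = (z-\zeta)\Xi = -B (\partial A) (z-\zeta)A^{-1} B^{-1}.
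\]
Then $v(\Xi_i) \geq -C - ie$ and $v(W_i) \geq -C - ie/q$. We may therefore define the \emph{Sen operator}
\[
\Theta = W|_{z = \zeta} \in \End(V)_\CC.
\]
Let $\frakg$ be the smallest $F$-subspace of $\End(V)$ with $\Theta \in \frakg_\CC$, and put $\frakg_0 = \frakg \cap \End(T)$. A linear form $\ell$ on $\End(V)$ kills $\frakg$ if and only if $\ell(\Theta) = 0$.

For $g \in G$ we have $g(\Theta) = \rho(g)^{-1} \Theta \rho(g)$, so $\rho(G)$ normalizes $\frakg$. If $b$ of the weights equal 1, then $\Theta$ has rank at most $b$. Its trace is $b\, \partial\zeta$, because the trace of $\Xi$ is $-\partial(\det A)/\det A$.
\end{defn}

\begin{lemma} \label{L:test elements}
There is a constant $C$ with the following property. For all integers $0 \leq j < n$ and every $\frako$-linear map $\ell: \End(T) \to \frako$, there exists $y \in K^{\sep}$ such that:
\begin{enumerate}
\item[(a)]
$g(y) = y - \ell(X)_j$ whenever $\rho(g) = 1 + z^n X$ with $X \in \End(T)$;
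\item[(b)]
$v(y) \geq -C - je/q$;
\item[(c)]
$v(\partial y + \zeta^{-n-j-1} \ell(\Theta)) \geq -C - ne - je/q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B^\flat = \sum_{i < n} B_i z^i$, and define
\[
Y = z^{-n}(B - B^\flat)B^{-1}, \qquad y = \ell(Y)_j.
\]
An element $g$ as in (a) fixes $B^\flat$. Hence $g(Y) = Y - B^\flat B^{-1} X \equiv Y - X \pmod{z^n}$, which gives (a). Part (b) follows from \eqref{eq:period bounds}.

Differentiating $z^n YB = B - B^\flat$ gives
\[
\Xi = z^n \partial Y + (\partial B^\flat) B^{-1} + z^n Y \Xi.
\]
In the last two terms, all coefficients of index at most $n+j$ have valuation at least $-C - ne - je/q$; this uses \eqref{eq:period bounds} and $j < n$. The same bound thus holds for $\partial y - \ell(\Xi)_{n+j}$. Finally, expanding $(z-\zeta)^{-1}$ gives
\[
\ell(\Xi)_{n+j} + \zeta^{-n-j-1}\ell(\Theta) = \sum_{i > n+j} \ell(W)_i\, \zeta^{i-n-j-1},
\]
which has valuation at least $-C - (n+j)e/q$. This proves (c).
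\end{proof}

\begin{theorem} \label{T:Sen operator}
There is a constant $c$ such that for every $N \geq 1$ and all $n$ sufficiently large in terms of $N$, the following inclusions hold in $\GL(T/z^{n+N}T)$:
\[
\rho(G^{en+c}) \subseteq 1 + z^n \frakg_0 \subseteq \rho(G^{en-c}).
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{L:derivatives} and~\ref{L:radius}, any $a \in K^{\sep}$ fixed by $G^u$, with $u > 0$, satisfies
\begin{equation} \label{eq:derivative bound}
v(\partial^{[m]} a) \geq v(a) - m(u+1).
\end{equation}

For the first inclusion, let $n > 3N$, and let $\ell: \End(T) \to \frako$ kill $\frakg_0$. Choose $y$ by Lemma~\ref{L:test elements}, with $(n-N, 2N)$ in place of $(n,j)$. Then $a = y^q - y$ lies in $K_{n-N}$, and
\[
v(a) \geq -C - 2Ne, \qquad v(\partial a) = v(\partial y) \geq -C - ne.
\]
For $m \geq 2$, \eqref{eq:derivative bound} gives $v(\partial^{[m]} a) \geq -C - 2Ne - m((n-N)e + C)$. Altogether, $v(\partial^{[m]} a) \geq -m(ne + C)$ for all $m \geq 1$, with $C$ independent of $n$, $N$, and $\ell$. Since
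\[
\iota(y) - y = -\sum_{i \geq 0} (\iota(a) - a)^{q^i},
\]
the element $y$ is $(ne + C + 1)$-analytic.

By Lemma~\ref{L:radius}, for a suitable $c$ the group $G^{en+c}$ fixes $y$ and acts trivially on $T/z^n$. For $g$ in this group, Lemma~\ref{L:test elements}(a) shows that $\ell(\rho(g) - 1)_{n+N} = 0$. The same applies to $z^i \ell$ for all $i \geq 0$, so $\ell(\rho(g) - 1) \equiv 0 \pmod{z^{n+N}}$. As $\frakg_0$ is a direct summand of $\End(T)$, this proves the first inclusion.

We next prove the second inclusion for $N = 1$. The forms $\ell: \End(T) \to \frako$ with $\ell(\frakg_0) \not\subseteq z\frako$ make up a compact set on which $\ell(\Theta)$ does not vanish. So $v(\ell(\Theta)) \leq C$ for all of them. Fix $c_2 > 0$ such that $G^{en+c_2}$ acts trivially on $T/z^n$ for all $n$. For $j < n$, the elements $z^{-n}(\rho(g) - 1)$ with $g \in G^{en+c_2}$ form an additive subgroup $\Delta$ of $\End(T/z^{j+1})$.

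Suppose that $\Delta$ does not contain $z^j \frakg_0$. Then some $\FF_p$-linear form kills $\Delta$ but not $z^j \frakg_0$. We may write it as $X \mapsto \Tr_{\FF_q/\FF_p}(\ell(X)_j)$, where $\ell(\frakg_0) \not\subseteq z\frako$. Choose $y$ by Lemma~\ref{L:test elements}, and put
\[
a = y + y^p + \cdots + y^{q/p}.
\]
Then $a$ is fixed by $G^{en+c_2}$, and we have $\partial a = \partial y$ and $v(a) \geq -C - je/p$. By \eqref{eq:derivative bound} and Lemma~\ref{L:test elements}(c),
\[
v(\zeta^{-n-j-1} \ell(\Theta)) \geq -C - ne - je/p.
\]
This forces $je(1 - 1/p) \leq C$. So for one sufficiently large $j$ and all $n > j$, the group $\Delta$ contains $z^j \frakg_0$. Renaming $n+j$ as $n$ and enlarging $c$ gives the second inclusion for $N = 1$.

Finally, let $N$ be arbitrary, and choose an integer $j \geq 2c/e$. For $n$ large, the first inclusion shows that the image of $G^{en-c}$ modulo $z^{n+N}$ lies in $1 + z^{n-j}\frakg_0$. It may thus be viewed as a subgroup of $z^{n-j}\frakg_0/z^{n+N}\frakg_0$. By the case $N = 1$, this subgroup contains a representative of every class in $z^i\frakg_0/z^{i+1}\frakg_0$ for $n \leq i < n+N$. It therefore contains $z^n \frakg_0/z^{n+N}\frakg_0$.
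\end{proof}

\begin{defn} \label{D:tangent}
Let $I$ be the image of inertia under $\rho$, and put $I(n) = I \cap (1 + z^n \End(T))$. A \emph{tangent vector} to $I$ is a limit of elements $z^{-n_i}(\gamma_i - 1)$ with $\gamma_i \in I(n_i)$ and $n_i \to \infty$. By Theorem~\ref{T:Sen operator}, every element of $\frakg_0$ is a tangent vector.

A subspace of $V_\CC$ which is stable under the linear action of an open subgroup of $I$ is stable under every tangent vector. Likewise, every tangent vector $X$ satisfies $[X, \frakg] \subseteq \frakg$. In particular, $\frakg$ is a Lie algebra.
\end{defn}

\begin{cor} \label{C:criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)]
There is a constant $c'$ such that $I(n) \subseteq \rho(G^{en-c'})$ for all $n \geq 1$.
\item[(b)]
Every tangent vector to $I$ belongs to $\frakg$.
\end{enumerate}
\end{cor}
\begin{proof}
Under (a), the first inclusion of Theorem~\ref{T:Sen operator} shows that every tangent vector lies in $\frakg + z^N \End(T)$ for all $N$. This gives (b).

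Under (b), compactness of $\End(T)$ gives $I(n) \subseteq 1 + z^n\frakg_0 + z^{n+1}\End(T)$ for $n$ large. By the second inclusion, $I(n) \subseteq \rho(G^{en-c}) I(n+1)$. Iterating, and using that $\rho(G^{en-c})$ is closed, we obtain (a) for $n$ large. Enlarging the constant takes care of the remaining $n$.
\end{proof}

\section{Some examples}

We first illustrate the role of the hypotheses, then turn to the representations that arise in practice.

\begin{example} \label{exa:unipotent}
For $b \in K[[z]]$, the Frobenius matrix $\left( \begin{smallmatrix} 1 & b \\ 0 & 1 \end{smallmatrix} \right)$ defines a representation for which $K_n$ is generated by the roots of $y^q - y = b_i$ with $i < n$. Take $b_i = t^{-a_i}$, where $(a_i)$ is any nondecreasing sequence of positive integers prime to $p$. Then $u_n = a_{n-1}$. Thus the ramification can grow arbitrarily fast, and even for an overconvergent representation $u_n/n$ need not converge.
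\end{example}

\begin{example}
For $k = \FF_q$, the Frobenius matrix $z - t$ defines a Lubin--Tate character or its inverse. This maps $G^u$ onto $1 + z^{\lceil u \rceil}\frako$ for $u > 0$. For $A = (z-t)^{p^\beta}$ we therefore have $u_n = \lceil n/p^\beta \rceil - 1$, so the denominators in Theorem~\ref{T:one leg} do occur.
\end{example}

\begin{example} \label{exa:failure}
Let $k$ be algebraically closed. In Example~\ref{exa:unipotent}, take $b_i = \beta_i/t$, where the $\beta_i \in k$ are linearly independent over $\FF_q$. Then inertia has infinite image, while $G^u$ acts trivially for $u > 1$. The direct sum of this representation with the one defined by $z - t$ satisfies Hypothesis~\ref{H:minuscule} and has $\sigma = e = 1$. It does not satisfy Corollary~\ref{C:criterion}(a).
\end{example}

\begin{example}
A \emph{local shtuka} over $k[[t]]$ \cite{hartl-kim} is given by a matrix $A \in \GL_d(k[[t,z]][(z-\zeta)^{-1}])$, where $\zeta$ is a nonzero element of $t\,k[[t]]$. Theorems~\ref{T:slope} and~\ref{T:one leg} apply to its Tate module. The weights are its Hodge--Pink weights, up to a sign convention.
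\end{example}

\begin{example} \label{exa:motives}
Let $\calA$ be the ring of functions regular away from one point of a smooth projective curve over $\FF_{q_0}$. Let $\frakp$ be a maximal ideal with residue field $\FF_q$, where $q = q_0^l$. Choose $z \in \frakp \setminus \frakp^2$, so that the completion of $\calA$ at $\frakp$ is $\frako$.

Let $\gamma: \calA \to K$ be an injective $\FF_{q_0}$-algebra homomorphism, and let $J$ be the kernel of the induced map $\calA \otimes K \to K$. An \emph{Anderson motive} over $K$ is a finite projective $(\calA \otimes K)$-module $M$ with an isomorphism $\tau$, defined away from $J$, from its $q_0$-Frobenius pullback to $M$. Its \emph{weights} are the exponents of the elementary divisors of $\tau$ along $J$. We say that $v$ \emph{lies over} $\frakp$ if $\gamma(\calA) \subseteq k[[t]]$ and $\gamma^{-1}(t\,k[[t]]) = \frakp$. In this case we use $\gamma$ to embed $\FF_q$ into $k$.

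The $\frakp$-adic completion of $\calA \otimes K$ is a product of $l$ copies of $K[[z]]$, permuted cyclically by Frobenius. The dual $\frakp$-adic Tate module of $M$ therefore has $\varphi$-module $(M \otimes K[[z]], \tau^l)$; compare \cite[Example~2.2]{hartl-kim}. The map $\calA \otimes K \to K[[z]]$ factors through $\Lambda$, and a basis of $M \otimes \Lambda$ gives a Frobenius matrix $A \in \GL_d(S)$.

If $\alpha$ is a leg of $A$, then for some $0 \leq i < l$ we have $a(\alpha) = \gamma(a)^{q_0^i}$ for all $a \in \calA \subset \FF_q[[z]]$. This forces $v$ to lie over $\frakp$. Reducing modulo the maximal ideal then gives $i = 0$, and so $\alpha$ equals $\zeta = \gamma(z)$. When $v$ lies over $\frakp$, we have $J\Lambda = (z - \zeta)$, so the weights of $A$ are those of $M$. No assumption on the reduction of $M$ is involved.

The motive of a Drinfeld module has weights $0,\dots,0,1$, and the representation just considered is dual to the usual Tate module \cite{anderson}. It satisfies Hypothesis~\ref{H:minuscule} when $v$ lies over $\frakp$.
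\end{example}

\begin{cor} \label{C:motives}
Let $L$ be a finite separable extension of $Q = \Frac \calA$. Let $M$ be an Anderson motive over $L$ having a weight prime to $p$, such as the motive of a Drinfeld module. Let $L_n$ be the field cut out by its Tate module modulo $\frakp^n$. At a place $x$ of $L$, both $u_n$ and $\delta_n$ equal $e(x/\frakp)\, n + O(1)$ if $x$ lies over $\frakp$, and are bounded otherwise. Consequently, the discriminant divisor $\mathfrak{d}_n$ of $L_n/L$ satisfies
\[
\frac{\deg \mathfrak{d}_n}{[L_n:L]} = n\, [L:Q] \deg \frakp + O(1).
\]
\end{cor}
\begin{proof}
Apply Example~\ref{exa:motives} and Theorems~\ref{T:slope} and~\ref{T:one leg} to an unramified extension $K$ of $L_x$ containing $\FF_q$. Since $L/Q$ is separable, $\zeta$ is not a $p$-th power in $K$. For the last assertion, note that $M$ spreads out over an open subset of the curve of $L$, so only finitely many places ramify in the tower.
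\end{proof}

\section{Sen's theorem for Drinfeld modules}

To conclude, we verify the criterion of Corollary~\ref{C:criterion} for Drinfeld modules with good reduction. The argument is modeled on Serre's treatment of one-dimensional formal groups \cite{serre-pdiv}, with some extra care in characteristic 2.

\begin{lemma} \label{L:Lie}
Let $W$ be a finite-dimensional $\CC$-vector space, and let $\frakh \subseteq \End(W)$ be a Lie subalgebra containing an idempotent $\Theta$ of rank 1. Suppose that $W$ is irreducible under $\frakh$, and also under the normalizer of $\frakh$ in $\GL(W)$. Then $\frakh = \End(W)$.
\end{lemma}
\begin{proof}
Write $W = \CC x \oplus W'$, where $x$ spans $\im \Theta$ and $W' = \ker \Theta$. We may assume $W' \neq 0$. For $a \in W'$ and $b \in W'^*$, let $\xi(a,b)$ send $x$ to $a$ and $w \in W'$ to $b(w)x$. Since $(\ad \Theta)^2$ is the projection onto the space of these operators, we have
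\[
\frakh = \CC\Theta \oplus \frakh' \oplus \xi(Z), \qquad \frakh' \subseteq \End(W'), \quad Z \subseteq W' \oplus W'^*.
\]
For $M \in \End(W')$, the brackets are
\[
[M, \xi(a,b)] = \xi(Ma, -bM), \qquad [\xi(a,b), \xi(a',b')] \equiv a \otimes b' - a' \otimes b \pmod{\CC\Theta}.
\]
The sum of $\CC x$ and the first projection of $Z$ is $\frakh$-stable. So is the common kernel in $W'$ of the second projection of $Z$. Hence both projections are surjective.

Suppose that $Z$ contains some $(a,0)$ with $a \neq 0$. Then $a \otimes b \in \frakh'$ for all $b$. Bracketing with $\xi(a',b')$, where $(a',b') \in Z$ and $b'(a) = 1$, shows that $(0,b) \in Z$ for all $b$. Thus $Z = W' \oplus W'^*$ and $\frakh = \End(W)$. By duality, the same conclusion holds if $Z$ contains some $(0,b)$ with $b \neq 0$. Since $[\Theta, \xi(a,b)] = \xi(-a,b)$, this settles the case $p \neq 2$.

In the remaining case, $p = 2$ and $Z$ is the graph of $a \mapsto \langle a, \cdot \rangle$ for a nondegenerate bilinear form on $W'$. Every $M \in \frakh'$ then satisfies $\langle Mw, w' \rangle = \langle w, Mw' \rangle$. Take
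\[
M = a \otimes \langle a', \cdot \rangle + a' \otimes \langle a, \cdot \rangle
\]
with $a, a'$ linearly independent. Comparing the coefficients of $\langle a', w' \rangle$ gives $\langle a, w \rangle = \langle w, a \rangle$. So the form is symmetric, as it also is when $\dim W' = 1$.

Extend the form to $W$ by $\langle x,x \rangle = 1$ and $x \perp W'$. Then every element of $\frakh$ is self-adjoint, and by Schur's lemma this property determines the form up to a scalar. The normalizer of $\frakh$ therefore preserves $\{w: \langle w,w \rangle = 0\}$. In characteristic 2 this set is a hyperplane, contrary to hypothesis.
\end{proof}

\begin{theorem} \label{T:Drinfeld}
With notation as in Example~\ref{exa:motives}, suppose that $v$ lies over $\frakp$ and that $\zeta \notin K^p$. Put $e = v(\zeta)$. Let $T$ be the $\frakp$-adic Tate module of a Drinfeld module over $K$ with good reduction. Then there is a constant $c$ such that
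\[
\rho(G^{en+c}) \subseteq I(n) \subseteq \rho(G^{en-c}) \qquad (n \geq 1).
\]
\end{theorem}
\begin{proof}
The first inclusion follows from Theorem~\ref{T:slope}. Theorem~\ref{T:Sen operator} and Corollary~\ref{C:criterion} apply to the dual of $T$, and hence to $T$ by transposition. It thus remains to check that every tangent vector to $I$ lies in $\frakg$. By Definition~\ref{D:Sen operator}, $\Theta$ has rank 1 and nonzero trace. We rescale it to be idempotent.

Let $T^0 \subseteq T$ be the Tate module of the formal group of the Drinfeld module, let $d_0 \geq 1$ be its rank, and put $V^0 = T^0[z^{-1}]$. By good reduction, inertia acts trivially on $V/V^0$. Hence all tangent vectors, and so all elements of $\frakg$, carry $V$ into $V^0$.

Let $(x_n)$ be a nonzero element of $T^0$. Multiplication by $z$ on the formal group has Weierstrass degree $q^{d_0}$, so its Newton polygon gives $v(x_{n+1}) = v(x_n)/q^{d_0}$ for $n$ large. The $G$-orbit of $x_n$ therefore has at least $q^{d_0 n}/C$ elements. It follows that $V^0$ is irreducible under $G$.

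We claim that $V^0$ is also irreducible under $\frakg$. The operator $\Theta$ commutes with the semilinear action of $G$ on $V_\CC$, and its image lies in $V^0_\CC$. So $V^0 \cap \ker \Theta$ is a proper $G$-stable subspace of $V^0$, and hence is zero. Similarly, the smallest subspace $V'$ of $V^0$ with $\im \Theta \subseteq V'_\CC$ is $V^0$ itself. If now $V' \subseteq V^0$ is nonzero and $\frakg$-stable, then $\im \Theta = \Theta(V'_\CC) \subseteq V'_\CC$, and so $V' = V^0$.

Let $E$ be the commutant of $\frakg$ in $\End(V^0)$. This division algebra acts on the line $\im \Theta$, so it is a field equipped with an $F$-embedding $\tau_0: E \to \CC$. The same line is a direct summand of the free $(E \otimes_F \CC)$-module $V^0_\CC$. Hence $E \otimes_F \CC$ has a reduced local factor, and $E/F$ is separable. Write $V^0_\CC = \bigoplus_\tau W_\tau$, where $\tau$ runs over the $F$-embeddings of $E$ into $\CC$, and put $W = W_{\tau_0}$.

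By the density theorem, the image $\frakg'$ of $\frakg$ in $\End(V^0)$ generates $\End_E(V^0)$ as an $F$-algebra. So $W$ is irreducible under the image $\frakh$ of $\frakg_\CC$ in $\End(W)$. The group $I$ normalizes $E$, so some open subgroup of $I$ commutes with $E$. This subgroup acts on $W$ and normalizes $\frakh$, and it acts irreducibly by Definition~\ref{D:tangent}. By Lemma~\ref{L:Lie}, $\frakh = \End(W)$.

Now $\frakg'_\CC \cap \End(W)$ is a Lie ideal of $\End(W)$ containing an idempotent of rank 1, so it is all of $\End(W)$. Since $\Aut(\CC/F)$ preserves $\frakg'_\CC$ and permutes the $W_\tau$ transitively, we conclude that $\frakg' = \End_E(V^0)$.

Finally, let $X$ be a tangent vector to $I$. Its restriction to $V^0$ commutes with $E$, so there is some $X_1 \in \frakg$ for which $X' = X - X_1$ kills $V^0$. Choose $\epsilon \in \frakg$ acting as the identity on $V^0$. Both $\epsilon$ and $X'$ carry $V$ into $V^0$, so $X' = [\epsilon, X']$. As $X'$ normalizes $\frakg$, this gives $X' \in \frakg$, and hence $X \in \frakg$.
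\end{proof}

\begin{thebibliography}{99}

\bibitem{abbes-saito}
A. Abbes and T. Saito, Ramification of local fields with imperfect residue fields, \textit{Amer. J. Math.} \textbf{124} (2002), 879--920.

\bibitem{anderson}
G.W. Anderson, $t$-motives, \textit{Duke Math. J.} \textbf{53} (1986), 457--502.

\bibitem{ah}
T. Asayama and M. Huang, Ramification of Tate modules for rank 2 Drinfeld modules, arXiv:2204.13275.

\bibitem{chen-lee}
I. Chen and Y. Lee, Explicit isogeny theorems for Drinfeld modules, \textit{Pacific J. Math.} \textbf{263} (2013), 87--116.

\bibitem{cc}
F. Cherbonnier and P. Colmez, Repr\'esentations $p$-adiques surconvergentes, \textit{Invent. Math.} \textbf{133} (1998), 581--611.

\bibitem{gardeyn}
F. Gardeyn, Une borne pour l'action de l'inertie sauvage sur la torsion d'un module de Drinfeld, \textit{Arch. Math.} \textbf{79} (2002), 241--251.

\bibitem{hartl}
U. Hartl, A dictionary between Fontaine-theory and its analogue in equal characteristic, arXiv:math/0607182.

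\bibitem{hartl-kim}
U. Hartl and W. Kim, Local shtukas, Hodge--Pink structures and Galois representations, arXiv:1512.05893.

\bibitem{katz}
N.M. Katz, $p$-adic properties of modular schemes and modular forms, in \textit{Modular Functions of One Variable III}, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{kedlaya}
K.S. Kedlaya, Frobenius modules over multivariate Robba rings, arXiv preprint (2013), version of August 28, 2020.

\bibitem{kedlaya-liu}
K.S. Kedlaya and R. Liu, Relative $p$-adic Hodge theory: foundations, \textit{Ast\'erisque} \textbf{371} (2015).

\bibitem{km1}
J. Kramer-Miller, The monodromy of $F$-isocrystals with log-decay, arXiv:1612.01164.

\bibitem{km2}
J. Kramer-Miller, The monodromy of unit-root $F$-isocrystals with geometric origin, arXiv:1812.02803.

\bibitem{kunz}
E. Kunz, \textit{K\"ahler Differentials}, Vieweg, 1986.

\bibitem{matzat}
B.H. Matzat, Frobenius modules and Galois groups, in \textit{Galois Theory and Modular Forms}, Kluwer, 2004.

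\bibitem{mornev}
M. Mornev, Local monodromy of Drinfeld modules, arXiv:2305.17579.

\bibitem{mornev-pink}
M. Mornev and R. Pink, Local Kummer theory for Drinfeld modules, arXiv:2402.08254.

\bibitem{sen}
S. Sen, Ramification in $p$-adic Lie extensions, \textit{Invent. Math.} \textbf{17} (1972), 44--50.

\bibitem{sen2}
S. Sen, Continuous cohomology and $p$-adic Galois representations, \textit{Invent. Math.} \textbf{62} (1980), 89--116.

\bibitem{serre-pdiv}
J.-P. Serre, Sur les groupes de Galois attach\'es aux groupes $p$-divisibles, in \textit{Proceedings of a Conference on Local Fields}, Springer, 1967, 118--131.

\bibitem{serre}
J.-P. Serre, \textit{Local Fields}, Graduate Texts in Math. 67, Springer, 1979.

\bibitem{taguchi}
Y. Taguchi, Ramifications arising from Drinfeld modules, in \textit{The Arithmetic of Function Fields}, de Gruyter, 1992.

\bibitem{tw}
Y. Taguchi and D. Wan, $L$-functions of $\varphi$-sheaves and Drinfeld modules, \textit{J. Amer. Math. Soc.} \textbf{9} (1996), 755--781.

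\bibitem{tate}
J. Tate, $p$-divisible groups, in \textit{Proceedings of a Conference on Local Fields}, Springer, 1967, 158--183.

\bibitem{tsuzuki}
N. Tsuzuki, Finite local monodromy of overconvergent unit-root $F$-isocrystals on a curve, \textit{Amer. J. Math.} \textbf{120} (1998), 1165--1190.

\end{thebibliography}

\end{document}
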